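\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Non-existence of maximal primitive patchworks in the torus]
{Non-existence of maximal primitive patchworks\\ of large degree in the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Betti numbers of a primitively patchworked real hypersurface in an
algebraic torus are bounded by sums of Hodge--Deligne numbers. For curves the
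bounds are attained on every primitive triangulation. We prove that in every
higher dimension, and for all large multiples of any Newton polytope, no convex
primitive triangulation and no choice of signs attain the bound on the number
of connected components. In particular, none of these hypersurfaces is maximal
in the sense of Smith and Thom. On the other hand, we construct maximal real
surfaces of every degree in the three-dimensional torus. Thus Harnack's theorem
extends to surfaces in the torus, but this extension cannot be obtained by
primitive patchworking in that torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Viro's primitive patchworking builds a real algebraic hypersurface from a
convex primitive triangulation of a lattice polytope and a sign at each lattice
point. Renaudineau and Shaw bound the Betti numbers of its real part by the
dimensions of tropical homology groups \cite{RS}. By the Lefschetz section
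theorems of Arnal, Renaudineau, and Shaw, these dimensions are Hodge numbers
for hypersurfaces of projective space, and sums of Hodge--Deligne numbers for
hypersurfaces of the torus \cite{ARS}. Adding up the bounds recovers the
Smith--Thom inequality
\begin{equation}\label{eq:smith}
\sum_q b_q(\R V)\le \sum_q b_q(\C V).
\end{equation}
Here and throughout, homology has coefficients in $\Z_2=\Z/2\Z$. A real variety
$V$ is \emph{maximal} when \eqref{eq:smith} is an equality.

In this paper we ask whether these bounds are attained in the torus. Let
$\Delta\subset\R^{n+1}$ be a full-dimensional lattice polytope, and let
$V\subset(\C^*)^{n+1}$ be a primitive patchwork with Newton polytope $\Delta$.
For the number of connected components, the bound of \cite{RS} and
\cite[Corollary 1.11]{ARS} reads
\begin{equation}\label{eq:bound}
b_0(\R V)\le \beta(\Delta):=|\Delta\cap\Z^{n+1}|+2^{n+1}-n-3 .
\end{equation}
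A direct proof is given in Proposition \ref{prop:bounds}. When $n=1$, the
Harnack distribution of signs gives equality on every primitive triangulation,
see for instance \cite{Haas}. Our main result is that the opposite happens in
all higher dimensions.

\begin{thm}\label{thm:main}
Let $n\ge2$ and let $\Delta\subset\R^{n+1}$ be a full-dimensional lattice
polytope. There is an integer $d_0$ such that for all $d\ge d_0$, every
primitive patchwork $V\subset(\C^*)^{n+1}$ with Newton polytope $d\Delta$
satisfies
$$b_0(\R V)<\beta(d\Delta).$$
If $\Delta$ is the standard simplex $\Delta_{n+1}$, then $d_0$ can be chosen
independently of $n$.
\end{thm}

\begin{cor}\label{cor:nonmax}
Under the hypotheses of Theorem \ref{thm:main}, no primitive patchwork
$V\subset(\C^*)^{n+1}$ with Newton polytope $d\Delta$ and $d\ge d_0$ is
maximal.
\end{cor}

No assumption is made on the shape of the triangulation, on the signs, or on
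the smoothness of the toric variety of $\Delta$. The theorem cannot be proved
by estimating the leading term of the total Betti number, since primitive
patchworking produces asymptotically maximal families \cite{IV}, \cite{Ber06}.
Instead we show that \emph{exact} equality in \eqref{eq:bound} forces an
inequality on the polytope itself, and that this inequality fails already at
the leading order. Let $\Vol(\Delta)$ be the normalised volume of $\Delta$, and
let $I(\Delta)$ and $B(\Delta)$ be its numbers of interior and boundary lattice
points.

\begin{thm}\label{thm:volume}
Let $\Delta$ be a three-dimensional lattice polytope. If some primitive
patchwork with Newton polytope $\Delta$ has $\beta(\Delta)$ connected components
in the real torus, then
$$\Vol(\Delta)\le 4\,I(\Delta)+C\,B(\Delta),$$
where the constant $C$ depends only on the normal fan of $\Delta$.
\end{thm}

For the multiples of a fixed polytope the ratio $\Vol/I$ tends to $6$, which
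gives Theorem \ref{thm:main} for surfaces. The general case follows by passing
to a face.

For surfaces, the obstruction belongs to the method and not to real algebraic
geometry. Recall that a hypersurface is torically non-degenerate if its closure
in the toric variety of its Newton polytope meets every torus orbit
transversally.

\begin{thm}\label{thm:exist}
For every $d\ge1$ there is a maximal, torically non-degenerate real surface
$V\subset(\C^*)^3$ with Newton polytope $d\Delta_3$. It satisfies
$$b_0(\R V)=\beta(d\Delta_3)=\binom{d+3}{3}+3 .$$
\end{thm}

Hence for large $d$ the simplex $d\Delta_3$ has convex primitive
triangulations, and it is the Newton polytope of maximal surfaces in the torus,
yet none of these surfaces is a primitive patchwork.

The closest earlier work is that of Chenal \cite{Che}. He characterises the
\emph{compact} primitive patchworks whose number of components attains the bound
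of \cite{RS}, shows that a given triangulation can fail to carry one, and proves
that in projective space this bound is attained in every degree and dimension.
The parity condition of Section \ref{sec:parity} is an analogue in the torus of
his $\rho$-uniformity. The main point here is that, in contrast with his result,
the condition fails for all triangulations at once. Bertrand \cite{Ber06} found
polytopes, with singular toric varieties, which carry no maximal compact
hypersurface. Brugall\'e, Mikhalkin, Risler, and Shaw \cite{BMRS} proved that in
dimension at least two the only projective hypersurfaces with totally real
logarithmic Gau\ss{} map are hyperplanes. That requirement differs from
Smith--Thom maximality in the torus, as Theorem \ref{thm:exist} shows. For
limits of patchworking concerning isotopy types of plane curves, see
\cite{Limits}.

The proof of Theorem \ref{thm:volume} has three steps. We first use line
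shellings to show that equality in \eqref{eq:bound} forces certain coefficients
in the linear relations between adjacent tetrahedra to be even. Next, toric Mori
theory shows that all but $O(B(\Delta))$ interior vertices then have an
octahedron as their link. Finally we count the triangles of the triangulation
according to the signs in their relations, and compare with Euler's formula.

We do not settle the corresponding problem in projective space. Maximal
primitive patchworks of every degree exist in $\PP^3$ \cite{Ite97}, and we refer
to \cite{Dem} for maximal threefolds in $\PP^4$. The general case goes back to
unpublished work of Itenberg and Viro, see the introduction of \cite{Che}. Our
argument relies on conditions imposed by the unbounded components of $\R V$, so
it does not apply after compactification.

\begin{ques}
Is there an integer $n$ such that no primitive patchwork of sufficiently large
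degree in $\PP^{n+1}$ is maximal?
\end{ques}

\section{Preliminaries}\label{sec:prelim}

\subsection{Primitive patchworking}

Let $\Delta\subset\R^{n+1}$ be a full-dimensional lattice polytope. A lattice
triangulation $\Gamma$ of $\Delta$ is \emph{primitive} if its maximal simplices
have normalised volume $1$. Its vertices are then all the lattice points of
$\Delta$. It is \emph{convex} if its maximal simplices are the domains of
linearity of a convex piecewise affine function $\nu\colon\Delta\to\R$. We write
$\nu_\sigma$ for the affine function which agrees with $\nu$ on a maximal
simplex $\sigma$. All triangulations in this text are convex and primitive, and
we identify a simplex with its set of vertices.

Given signs $\eps\colon\Delta\cap\Z^{n+1}\to\Z_2$, the \emph{primitive patchwork}
of $(\Gamma,\eps)$ is the hypersurface $V\subset(\C^*)^{n+1}$ defined by
$$\sum_{v\in\Delta\cap\Z^{n+1}}(-1)^{\eps(v)}\,t^{\nu(v)}z^v=0$$
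for sufficiently small $t>0$. It is torically non-degenerate.

A \emph{colouring} is a function $c=\eps+a$ on $\Delta\cap\Z^{n+1}$, where $a$ is
the reduction modulo $2$ of an integral affine function. There are $2^{n+2}$
colourings. By primitivity, every $\Z_2$-valued function on the vertices of a
maximal simplex extends to a unique colouring. We let $K_c$ be the subcomplex of
$\Gamma$ induced on the vertices where $c=1$. Regard $c$ as taking the real
values $0$ and $1$, extend it affinely over each simplex, and set
$S_c=\{c=1/2\}$. Notice that $S_c=S_{c+1}$.

Viro's theorem \cite{Vir06} states that the part of $\R V$ in the orthant indexed
by $s\in\Z_2^{n+1}$ is homeomorphic to the intersection of the interior of
$\Delta$ with $S_c$, where $c=\eps+\langle s,\cdot\rangle$. For
$\Delta=d\Delta_{n+1}$ the closure of $\R V$ in $\R P^{n+1}$ is obtained by gluing
these sets $S_c$ along the coordinate hyperplanes.

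\begin{lemma}\label{lem:betti}
We have $b_q(\R V)=\sum_c b_q(K_c)$ for $q>0$, and
$$b_0(\R V)=\sum_c b_0(K_c)-2^{n+1},$$
where the sums are over all colourings.
\end{lemma}

\begin{proof}
The set $S_c$ is a piecewise linear manifold with boundary
$S_c\cap\partial\Delta$, so it is homotopy equivalent to its interior. The sets
$\{c\ge1/2\}$ and $\{c\le1/2\}$ deformation retract onto $K_c$ and $K_{c+1}$.
Their intersection is $S_c$ and their union is contractible. Apply the
Mayer--Vietoris sequence and sum over the $2^{n+1}$ pairs $\{c,c+1\}$.
\end{proof}

\subsection{Line shellings}

We use the line shellings of Bruggesser and Mani \cite{BM}. The resulting count
is a combinatorial counterpart of the count of critical points by Itenberg and
Shustin \cite{IS}.

Call a point $\xi$ in the interior of $\Delta$ \emph{generic} if it lies on no
hyperplane spanned by a simplex of $\Gamma$. Fix such a point. For a maximal
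simplex $\sigma$, put $\omega(\sigma)=\nu_\sigma(\xi)$, and let $R(\sigma)$ be the
set of vertices of $\sigma$ at which the barycentric coordinate of $\xi$ is
negative. The simplex $\sigma_0$ containing $\xi$ is the only one with
$R(\sigma_0)=\emptyset$, and it maximises $\omega$.

\begin{lemma}\label{lem:shelling}
Among the maximal simplices containing a given simplex $\tau$, the function
$\omega$ is maximised by a unique simplex $\sigma(\tau)$. Moreover,
$\sigma(\tau)=\sigma$ if and only if $R(\sigma)\subset\tau\subset\sigma$.
\end{lemma}

\begin{proof}
Take $x$ in the relative interior of $\tau$ and let $y=x+t(\xi-x)$ with $t>0$
small. By genericity, $y$ is interior to a maximal simplex $\sigma\supset\tau$.
For any other maximal simplex $\sigma'\supset\tau$ we have
$\nu_{\sigma'}(x)=\nu_\sigma(x)$ and $\nu_{\sigma'}(y)<\nu_\sigma(y)$. Hence
$\omega(\sigma')<\omega(\sigma)$. Finally, a maximal simplex containing $\tau$
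contains $y$ exactly when the barycentric coordinates of $\xi$ are positive at
its vertices outside $\tau$.
\end{proof}

Let $h_k$ be the number of maximal simplices with $|R(\sigma)|=k$. Then
$h_0=1$, $h_{n+2}=0$, and $\sum_k h_k=\Vol(\Delta)$. Applying Lemma
\ref{lem:shelling} to the vertices outside $\sigma_0$ gives
$h_1=|\Delta\cap\Z^{n+1}|-(n+2)$.

\begin{prop}\label{prop:bounds}
A primitive patchwork satisfies $b_0(\R V)\le\beta(\Delta)$ and
$b_q(\R V)\le h_{q+1}$ for $q>0$. If $V$ is maximal, then all of these
inequalities are equalities.
\end{prop}

\begin{proof}
Build $\Gamma$ by adding the maximal simplices in decreasing order of $\omega$.
By Lemma \ref{lem:shelling}, the faces which appear together with $\sigma$ are
those containing $R(\sigma)$. The first simplex meets $2^{n+2}-1$ of the
complexes $K_c$, each in a non-empty simplex.

Let $\sigma\ne\sigma_0$ and let $A$ be the set of its vertices with $c=1$. The
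faces added to $K_c$ are the $\tau$ with $R(\sigma)\subset\tau\subset A$. They
span an acyclic relative chain complex unless $A=R(\sigma)$. This happens for
exactly one colouring, and then a single cell of dimension $|R(\sigma)|-1$ is
added. Therefore
$$\sum_c b_0(K_c)\le 2^{n+2}-1+h_1\quad\text{and}\quad
\sum_c b_q(K_c)\le h_{q+1}\ \text{ for }q>0.$$
The inequalities now follow from Lemma \ref{lem:betti}.

Their right-hand sides add up to $\Vol(\Delta)+2^{n+1}-2$. By \cite{DK}, the
affine variety $\C V$ has Euler characteristic $(-1)^n\Vol(\Delta)$ and has the
rational cohomology of the torus in degrees less than $n$. So its total rational
Betti number is also $\Vol(\Delta)+2^{n+1}-2$. Its total Betti number over
$\Z_2$ is at least as large, which proves the last statement.
\end{proof}

\subsection{Walls and the fan of an edge}\label{sec:walls}

Suppose now that $\dim\Delta=3$. A simplex of $\Gamma$ is a \emph{boundary}
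simplex if it is contained in $\partial\Delta$, and is \emph{inner} otherwise.
An inner triangle is called a \emph{wall}. A wall $uvw$ is a face of two
tetrahedra $uvwp$ and $uvwp'$. Since both are primitive, there is a relation
\begin{equation}\label{eq:wall}
p+p'=r_uu+r_vv+r_ww,\qquad r_u+r_v+r_w=2,
\end{equation}
with integer coefficients.

The \emph{valence} of an edge $e=uv$ is the number of tetrahedra containing it.
Projecting these tetrahedra along $e$ gives a unimodular fan $\Sigma_e$ in a
lattice of rank two. This fan is complete if $e$ is inner. Otherwise its support
is a half-plane or a strictly convex cone. The rays in the interior of the
support correspond to the walls $uvw$. The \emph{index} of such a ray is the
coefficient $r_w$ in \eqref{eq:wall}. So the primitive generators of the two
neighbouring rays add up to $r_w$ times the generator of the ray. The index is
negative, zero, or positive when the two adjacent cones together span an angle
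which is respectively greater than, equal to, or less than $\pi$.

\begin{lemma}\label{lem:fans}
Let $e$ be an edge of $\Gamma$.
\begin{enumerate}
\item If $e$ is a boundary edge, then $\Sigma_e$ has no ray of negative index and
at most one ray of index $0$.
\item If $e$ is inner, then $\Sigma_e$ has at most four rays of index at most $0$.
If $e$ has valence $3$, then all three indices equal $-1$. Otherwise at most one
index is negative.
\item Suppose that no index equals $1$. Then the valence of $e$ is at most $4$ if
$e$ is inner, and in any case it is bounded in terms of the normal fan of
$\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) and the first claim of (2) follow by adding angles. Adding angles also
shows that two rays of negative index are adjacent. Call their generators $x,y$
and their indices $-k,-l$. The ray preceding $x$ is generated by $-kx-y$ and the
ray following $y$ by $-x-ly$. These occur in the correct cyclic order only if
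$kl\le1$. In that case they coincide and the fan has three rays. Conversely, a
complete unimodular fan with three rays is the fan of $\PP^2$, whose indices are
all $-1$.

For (3), a complete unimodular fan with at least five rays has a ray of index $1$
\cite[Section 2.5]{Ful}. If the support is strictly convex, then all indices are
at least $2$. So $\Sigma_e$ is the minimal resolution of its support
\cite[Section 2.6]{Ful}, and the possible supports are determined by the normal
fan of $\Delta$.

Suppose that the support is a half-plane. Let $0=t_0,t_1,\dots,t_k,t_{k+1}=0$ be
the heights of the consecutive generators above the boundary line, and let $j$ be
the first position where the height is maximal. The index of the $j$-th ray is
$(t_{j-1}+t_{j+1})/t_j<2$, so it is $0$. Hence $k=1$.
\end{proof}

\section{The parity condition}\label{sec:parity}

We say that $(\Gamma,\eps)$ is \emph{sharp} if its primitive patchwork satisfies
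$b_0(\R V)=\beta(\Delta)$. In this section we reduce the study of sharp pairs to
dimension three, and we extract from sharpness a condition which does not involve
the signs.

\begin{definition}\label{def:parity}
A triangulation of a three-dimensional polytope satisfies the \emph{parity
condition} if, for every wall $uvw$ such that the edges $uv$ and $uw$ are inner,
the coefficient $r_u$ in \eqref{eq:wall} is even.
\end{definition}

\begin{prop}\label{prop:faces}
If $(\Gamma,\eps)$ is sharp and $\dim\Delta\ge4$, then its restriction to any facet
of $\Delta$ is sharp.
\end{prop}

\begin{prop}\label{prop:parity}
If $(\Gamma,\eps)$ is sharp and $\dim\Delta=3$, then $\Gamma$ satisfies the parity
condition.
\end{prop}

Both proofs use an explicit list of the components of the complexes $K_c$. By a
\emph{class} we mean a pair consisting of a colouring $c$ and a connected
component of $K_c$. If $c(v)=1$, we write $[c,v]$ for the class containing the
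vertex $v$.

Fix a generic point $\xi$ and put $\omega(v)=\omega(\sigma(v))$ for each vertex
$v$. A class is \emph{initial} if its component meets $\sigma_0$. There are exactly
$2^{n+2}-1$ initial classes. For a vertex $v\notin\sigma_0$, let $c_v$ be the
colouring for which $v$ is the only vertex of $\sigma(v)$ with colour $1$, and set
$g_v=[c_v,v]$.

\begin{lemma}\label{lem:classes}
Every class $[c,v]$ is initial or equals $g_w$ for a vertex $w$ with
$\omega(w)\ge\omega(v)$. If $v\notin\sigma_0$ and $c\ne c_v$, then the inequality
can be taken to be strict. The pair $(\Gamma,\eps)$ is sharp if and only if the
classes $g_v$ are pairwise distinct and none of them is initial.
\end{lemma}

\begin{proof}
We argue by descending induction on $\omega(v)$. There is nothing to prove if
$v\in\sigma_0$ or $c=c_v$. Otherwise $\sigma(v)$ has a vertex $w\ne v$ with
$c(w)=1$, and $[c,v]=[c,w]$. Since $R(\sigma(v))=\{v\}$, Lemma \ref{lem:shelling}
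gives $\omega(w)>\omega(v)$. This proves the first two statements. By Lemma
\ref{lem:betti}, sharpness means that the number of classes is $2^{n+2}-1+h_1$, so
the last statement follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:faces}]
Let $\Phi$ be a facet. Choose a generic point $\bar\xi$ in its relative interior,
and a generic point $\xi$ in the interior of $\Delta$ very close to $\bar\xi$. We
put a bar on the objects attached to $\Phi$ and $\bar\xi$. Each maximal simplex
$\bar\sigma$ of $\Phi$ lies in a unique maximal simplex $\sigma$ of $\Gamma$, and
$R(\sigma)=R(\bar\sigma)$. Hence $\sigma_0\cap\Phi=\bar\sigma_0$, and
$\sigma(v)\cap\Phi=\bar\sigma(v)$ for each vertex $v$ of $\Phi$.

A colouring $\bar c$ of $\Phi$ has exactly two extensions $c,c'$ to $\Delta$. We
obtain a well defined map
$$j\colon[\bar c,v]\longmapsto\{[c,v],[c',v]\}$$
from classes of $\Phi$ to pairs of classes of $\Delta$. It sends an initial class
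to a pair of initial classes. One extension of $\bar c_v$ is $c_v$. So by Lemma
\ref{lem:classes}, the pair $j(\bar g_v)$ consists of $g_v$ and a class which is
initial or equals $g_w$ with $\omega(w)>\omega(v)$.

Since $(\Gamma,\eps)$ is sharp, it follows that $\bar g_v$ is not initial.
Moreover $j(\bar g_v)$ determines $v$, as the vertex with the smallest value of
$\omega$ among those $w$ with $g_w\in j(\bar g_v)$. Thus the classes $\bar g_v$ are
pairwise distinct, and we conclude by Lemma \ref{lem:classes}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parity}]
Let $uvw$ be a wall with adjacent tetrahedra $\sigma=uvwp$ and $\sigma'=uvwp'$. We
claim that if the edge $uv$ is inner, then
\begin{equation}\label{eq:signs}
r_w\equiv \eps(p)+\eps(p')+r_u\eps(u)+r_v\eps(v)+r_w\eps(w)\pmod 2 .
\end{equation}
The right-hand side is symmetric in $u,v,w$. So if $uw$ is also inner, the claim
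gives $r_v\equiv r_w$, and $r_u=2-r_v-r_w$ is even.

As $uv$ is inner, there is a point $\xi_0$ in the interior of $\Delta$ and in the
plane of the wall whose barycentric coordinates are positive at $u,v$ and negative
at $w$. The plane of the triangle $uvp'$ strictly separates $\xi_0$ from $w$. So
this triangle is a face of a second tetrahedron $\sigma''$, and by convexity
$$\nu_{\sigma''}(\xi_0)>\nu_{\sigma'}(\xi_0)=\nu_\sigma(\xi_0).$$
Choose a generic point $\xi$ close to $\xi_0$, on the same side of the wall as $p$.
Then $R(\sigma)=\{w\}$, so $w\notin\sigma_0$ and $\sigma(w)=\sigma$. Moreover
$\omega(p')\ge\omega(\sigma'')>\omega(w)$.

Suppose that $c_w(p')=1$. Since $wp'$ is an edge, we have $g_w=[c_w,p']$. By Lemma
\ref{lem:classes} this class is initial or equals $g_x$ with
$\omega(x)\ge\omega(p')>\omega(w)$, which contradicts sharpness. Hence $c_w$
vanishes at $u,v,p,p'$ and equals $1$ at $w$. Evaluating the affine function
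$c_w+\eps$ on the relation \eqref{eq:wall} gives \eqref{eq:signs}.
\end{proof}

\section{Triangulations satisfying the parity condition have small volume}
\label{sec:volume}

The goal of this section is the following purely combinatorial statement.

\begin{prop}\label{prop:volume}
Let $\Delta$ be a three-dimensional lattice polytope with a convex primitive
triangulation $\Gamma$ satisfying the parity condition. Then
$\Vol(\Delta)\le4I(\Delta)+C\,B(\Delta)$, where $C$ depends only on the normal fan
of $\Delta$.
\end{prop}

We fix such a $\Gamma$ and write $B=B(\Delta)$. The constants implied by the
notation $O(\cdot)$ depend only on the normal fan. The boundary of $\Delta$ is a
triangulated sphere, so there are $3B-6$ boundary edges. We will mostly use the
parity condition in the following form: \emph{if $r_u$ is odd, then one of the two
edges of the wall at $u$ is a boundary edge.}

\subsection{Exceptional simplices}

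Let $y$ be a boundary vertex, contained in $\delta(y)$ boundary edges. The link of
$y$ is a disc. The vertices on its boundary circle are the $\delta(y)$ vertices
joined to $y$ by a boundary edge. Consider a family of arcs in this disc which join
such vertices, pass through no other such vertex, have disjoint interiors, and have
distinct pairs of endpoints. These arcs form a simple outerplanar graph, so there
are at most $2\delta(y)$ of them. Since $\sum_y\delta(y)<6B$, choosing one such
family for each $y$ gives $O(B)$ arcs in total. We refer to this as the \emph{arc
bound}.

\begin{lemma}\label{lem:few}
Each of the following sets has $O(B)$ elements:
\begin{enumerate}
\item the triangles with at least two boundary edges;
\item the inner edges of valence $3$;
\item the walls whose coefficients are $1,1,0$ in some order.
\end{enumerate}
\end{lemma}

\begin{proof}
A triangle $yxx'$ with boundary edges $yx$ and $yx'$ gives the arc $xx'$ in the link
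of $y$. So (1) follows from the arc bound.

Let $uv$ be an inner edge of valence $3$. All three indices of $\Sigma_{uv}$ are
odd, so each vertex of the link of $uv$ is joined to $u$ or to $v$ by a boundary
edge. Two of them, say $x$ and $x'$, are joined in this way to the same endpoint.
Then the tetrahedron $uvxx'$ has a face as in (1). This proves (2).

Finally let $uvw$ be a wall with $r_u=r_v=1$ and $r_w=0$. If $uv$ is a boundary
edge, then it determines the wall by Lemma \ref{lem:fans}(1). Otherwise $uw$ and
$vw$ are both boundary edges and (1) applies.
\end{proof}

\begin{lemma}\label{lem:sameface}
If the endpoints of an edge $uv$ lie in the relative interior of the same face of
$\Delta$, possibly $\Delta$ itself, then $uv$ has valence $O(1)$.
\end{lemma}

\begin{proof}
Let $uvx$ be a wall. A facet of $\Delta$ containing one of $u,v$ contains both, so
it cannot contain $x$. Thus $xu$ and $xv$ are inner and $r_x$ is even. Now apply
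Lemma \ref{lem:fans}(3).
\end{proof}

\subsection{Links of interior vertices}

An interior vertex is \emph{octahedral} if its link is isomorphic to the boundary
of an octahedron. A wall is \emph{straight with centre $v$} if its relation
\eqref{eq:wall} is $p+p'=2v$. In this case we call the edges $vp$ and $vp'$
\emph{half-axes at $v$}.

\begin{lemma}\label{lem:links}
All but $O(B)$ interior vertices are octahedral. There are at most $18$ half-axes at
any interior vertex.
\end{lemma}

\begin{proof}
Take an interior vertex $v$ as the origin. The tetrahedra containing $v$ span a
complete unimodular fan. Its toric threefold $D$ is projective, because $\Gamma$ is
convex. The invariant curve corresponding to a wall $vwx$ has anticanonical degree
$2-r_w-r_x=r_v$. All edges at $v$ are inner, so these degrees are all even. Hence the
canonical class $K_D$ is divisible by $2$.

We recall Reid's description of the extremal rays of a non-singular projective toric
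threefold \cite[Section 2]{Reid}, in the form given in \cite{Cas}. An extremal ray is
generated by an invariant curve whose relation is
$$x_1+\dots+x_h=a_1y_1+\dots+a_ky_k,\qquad h\ge2,\quad a_i\in\Z_{>0},\quad h+k\le4,$$
where the $x_i$ and $y_i$ are distinct primitive generators of rays. The curve has
anticanonical degree $h-\sum a_i$. Moreover, the $y_i$ span a cone. Any cone which
contains all the $y_i$ and none of the $x_i$ spans, together with any $h-1$ of the
$x_i$, a cone of the fan.

Since $K_D$ is not nef, there is an extremal ray of positive degree. This degree is
even, so the relation is one of
$$x_1+x_2=0,\qquad x_1+x_2+x_3=y_1,\qquad x_1+x_2+x_3+x_4=0.$$
In the first case $D$ is a $\PP^1$-bundle over a toric surface, and the link is the
suspension of a cycle with poles $x_1$ and $x_2$. In the third case $D=\PP^3$. In the
second case $D$ is the blow-up at a fixed point of a non-singular projective toric
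threefold, whose canonical class is again divisible by $2$. By induction, $D$ is
obtained by successive blow-ups of fixed points from a threefold $D_0$, which is
$\PP^3$ or a $\PP^1$-bundle.

We now prove the first statement. If $D\ne D_0$ or $D=\PP^3$, then $v$ is an endpoint
of an inner edge of valence $3$. By Lemma \ref{lem:few} there are $O(B)$ such
vertices. Otherwise the link of $v$ is the suspension of a cycle, and both
$\Sigma_{vx_1}$ and $\Sigma_{vx_2}$ are the fan of the base of the bundle. If $v$ is not
octahedral, then this fan does not have four rays. By Lemma \ref{lem:fans} it has a
ray of odd index, given by a vertex $y$. As $yv$ is inner, both $yx_1$ and $yx_2$ are
boundary edges. We assign to $v$ the arc $x_1vx_2$ in the link of $y$. The endpoints of
this arc determine $v$, which is their midpoint. So the arc bound shows that there are
$O(B)$ such vertices.

For the second statement, consider a straight wall $vwx$ with centre $v$. The two
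adjacent maximal cones contain opposite rays, so they do not lie in the same maximal
cone of $D_0$. Blowing up fixed points does not subdivide two-dimensional cones.
Therefore $w$ and $x$ span a cone of $D_0$. Each blow-up at an end of the corresponding
curve increases both $r_w$ and $r_x$ by one. So in $D_0$ we have $r_w=r_x=-m$, where
$m\ge0$ is the number of such blow-ups.

If $D_0=\PP^3$ there are only six two-dimensional cones. Suppose that $D_0$ is a
$\PP^1$-bundle. If $w$ and $x$ both lie on the cycle, then $m=0$ and the half-axes are
$vx_1$ and $vx_2$. Otherwise one of $w,x$ is a pole, and the other gives a ray of index
$-m\le0$ in the fan of the base. There are at most four such rays, and hence at most
eight such cones. In total there are at most $2+16$ half-axes.
\end{proof}

A half-axis at a boundary vertex is a boundary edge. Together with Lemma
\ref{lem:links}, this gives the following.

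\begin{cor}\label{cor:axes}
There are $O(B)$ edges which are half-axes at a vertex that is not octahedral.
\end{cor}

\subsection{Counting walls}

Call a simplex \emph{free} if it is inner and has no octahedral vertex. Let $e_k$ be
the number of free simplices of dimension $k$. Let $s$ be the number of free straight
walls, and let $z$ be the number of free edges whose fan has no ray of negative index.

\begin{lemma}\label{lem:walls}
We have $e_2-e_1\le s-z+O(B)$.
\end{lemma}

\begin{proof}
A wall without negative coefficients is straight or has coefficients $1,1,0$. By Lemma
\ref{lem:few}, at most $s+O(B)$ free walls are of this kind.

A free wall $uvw$ with $r_w<0$ gives a ray of negative index in $\Sigma_{uv}$. The edge
$uv$ is then inner by Lemma \ref{lem:fans}(1), so it is free. There are $e_1-z$ free
edges with such a ray. By Lemma \ref{lem:fans}(2) each has exactly one, except for the
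$O(B)$ edges of valence $3$, which have three.
\end{proof}

\begin{lemma}\label{lem:straight}
We have $s-z\le\frac34e_3+O(B)$.
\end{lemma}

\begin{proof}
In each tetrahedron, draw an arrow $a\to v$ whenever the face opposite to the vertex
$a$ is a free straight wall with centre $v$. There are $2s$ arrows in total. In a given
tetrahedron at most one arrow leaves each vertex. Every arrow runs along one of the
$O(B)$ edges of Corollary \ref{cor:axes}. We first discard three families of $O(B)$
tetrahedra.

\emph{Tetrahedra which carry an arrow $a\to v$ and are not free.} Here $a$ is
octahedral, so the half-axis $av$ has valence $4$.

\emph{Tetrahedra with two arrows $a\to v$ and $v\to a$.} The points $2v-a$ and $2a-v$
belong to $\Delta$, so $a$ and $v$ lie in the relative interior of the same face. By
Lemma \ref{lem:sameface} the half-axis $av$ has valence $O(1)$.

\emph{Tetrahedra with two arrows having exactly one vertex in common.} We can name the
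vertices $a,v,w,x$ so that one arrow is $a\to v$ and the other is $v\to w$ or
$w\to v$. The wall $vwx$ is straight with centre $v$. So it gives a ray of index $0$ in
the fan of the half-axis $vw$. By Lemma \ref{lem:fans} each edge has at most four such
rays.

Every remaining tetrahedron which carries an arrow is free, and it carries either one
arrow or two disjoint arrows. Let $m\le e_3$ be the number of those with two. Then
\begin{equation}\label{eq:arrows}
2s\le e_3+m+O(B).
\end{equation}

Consider a free tetrahedron with disjoint arrows $a\to v$ and $b\to w$. The walls $vwb$
and $vwa$ give two adjacent rays of index $0$ in $\Sigma_{vw}$. By Lemma
\ref{lem:fans}(1) the edge $vw$ is inner, and hence free. In the basis formed by the
generators of these two rays, three of the four quadrants are cones of $\Sigma_{vw}$.
So two adjacent cones never span an angle greater than $\pi$, and the edge $vw$ is
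counted by $z$. As $\Sigma_{vw}$ has at most four rays of index $0$, at most four
tetrahedra lead to the same edge. Therefore $z\ge m/4$, and \eqref{eq:arrows} gives
$$s-z\le\frac{e_3}{2}+\frac m4+O(B)\le\frac34e_3+O(B).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:volume}]
Let $\Gamma_{\mathrm{oct}}$ be the subcomplex induced on the octahedral vertices. Let
$f_k$ be its number of $k$-dimensional simplices, and let $\chi=f_0-f_1+f_2-f_3$.

The sum of $(-1)^{\dim\tau}$ over all inner simplices $\tau$ is $-1$, since their
relative interiors partition an open three-ball. For the same reason, the sum over all
simplices containing a given simplex of $\Gamma_{\mathrm{oct}}$ is $-1$. By
inclusion--exclusion, the sum over the simplices having an octahedral vertex is
$-\chi$. Hence
$$e_0-e_1+e_2-e_3-\chi=-1.$$
We have $e_0=O(B)$ by Lemma \ref{lem:links}. So Lemmas \ref{lem:walls} and
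\ref{lem:straight} give
$$e_3+\chi=e_2-e_1+O(B)\le\frac34e_3+O(B),$$
that is,
\begin{equation}\label{eq:key}
e_3+4\chi\le O(B).
\end{equation}

A $k$-dimensional simplex of $\Gamma_{\mathrm{oct}}$ lies in exactly $2^{3-k}$
tetrahedra of $\Gamma$. Again by inclusion--exclusion, the number of tetrahedra having
an octahedral vertex is
$$8f_0-4f_1+2f_2-f_3=4f_0+4\chi-(2f_2-3f_3).$$
Each triangle lies in at most two tetrahedra, so $2f_2\ge4f_3$, and this number is at
most $4f_0+4\chi$. Since $f_0\le I(\Delta)$, we conclude from \eqref{eq:key} that
$$\Vol(\Delta)\le e_3+4f_0+4\chi\le4I(\Delta)+O(B).\qedhere$$
\end{proof}

\begin{example}
The constant in Proposition \ref{prop:volume} must depend on the normal fan. The convex
hull of the segments $[0,d]\times\{(0,0)\}$ and $\{0\}\times[0,d]\times\{1\}$ has a
unique primitive triangulation. All of its walls are straight, so it satisfies the
parity condition. However $\Vol=d^2$, $I=0$, and $B=2d+2$.
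\end{example}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Apply Proposition \ref{prop:parity} and then Proposition \ref{prop:volume}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a three-dimensional face $\Phi$ of $\Delta$. If $d\Delta$ carries a sharp pair, then
so does $d\Phi$, by repeated use of Proposition \ref{prop:faces}. Theorem
\ref{thm:volume} then gives
$$d^3\Vol(\Phi)\le4I(d\Phi)+C\,B(d\Phi),$$
with $C$ independent of $d$. But $I(d\Phi)=\frac16d^3\Vol(\Phi)+O(d^2)$ and
$B(d\Phi)=O(d^2)$, with constants now depending on $\Phi$. So the inequality fails once
$d$ exceeds a bound depending only on $\Phi$. For the standard simplex we have
$\Phi\cong\Delta_3$ in every dimension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonmax}]
By Proposition \ref{prop:bounds}, a maximal primitive patchwork attains equality in
\eqref{eq:bound}. This is excluded by Theorem \ref{thm:main}.
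\end{proof}

\section{Maximal surfaces in the torus}\label{sec:exist}

To prove Theorem \ref{thm:exist} we start from a patchworked surface in $\PP^3$ and
replace the coordinate planes by four planes which are very close to each other. The
triangulation below is of the kind introduced by Itenberg \cite{Ite97} to recover
Viro's theorem that maximal projective surfaces exist in every degree \cite{Vir79}.
Set $p_g=\binom{d-1}{3}$ and $g=\binom{d-1}{2}$. Counting lattice points face by face
gives
\begin{equation}\label{eq:betasimplex}
\beta(d\Delta_3)=\binom{d+3}{3}+3=p_g+4g+6d+1 .
\end{equation}

\begin{lemma}\label{lem:surface}
There are a non-singular real surface $X\subset\PP^3$ of degree $d$, a real plane $H$
transverse to $X$, and a real line $L\subset H$ with the following properties.
\begin{enumerate}
\item The surface $\R X$ has Euler characteristic $(4d-d^3)/3$, and it has at least
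$p_g$ components disjoint from $H$.
\item The curve $\R X\cap H$ consists of $g$ circles which bound discs in $\R X$, and
one further circle $J$ which meets $L$ transversally in $d$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le k\le d$, let $P_k$ be the intersection of $d\Delta_3$ with the plane $z=k$.
Its vertices are
$$A_k=(0,0,k),\qquad B_k=(d-k,0,k),\qquad C_k=(0,d-k,k).$$
For small $\delta>0$, consider the convex subdivision defined by assigning to the
lattice points the heights
$$z^2+\delta(-1)^z(x+2y)+\delta^2(x^2+xy+y^2).$$
The first term cuts $d\Delta_3$ along the $P_k$. Let $k$ be even and $l=k\pm1$. The
second term cuts the region between $P_k$ and $P_l$ into the cone over $P_k$ with apex
$C_l$, the cone over $P_l$ with apex $A_k$, and the join of the segments $A_kB_k$ and
$B_lC_l$. In the top region only the cone over $P_{d-1}$ is three-dimensional. The
third term triangulates each $P_k$ primitively, and hence also the cones and the joins.
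We obtain a convex primitive triangulation.

Take $\eps(x,y,z)=xy$ modulo $2$, and let $X$ be the closure of the primitive patchwork
in $\PP^3$. The formula for $\chi(\R X)$ holds for every primitive patchwork in $\PP^3$
\cite{Ite97}, see also \cite{Ber10}.

Let $v=(x_0,y_0,k)$ be a lattice point in the relative interior of $P_k$. Its neighbours
in $P_k$ are not congruent to $v$ modulo $2$. Its other neighbours are the apexes of the
cones over $P_k$. There is one apex if $k=0$. Otherwise there are two, and they are
congruent to each other modulo $2$. So for a suitable $\alpha\in\Z_2$ the colouring
$$c=(x+x_0+1)(y+y_0+1)+\alpha(z+k)$$
equals $1$ at $v$ and $0$ at all of its neighbours. If $k\ge1$, the component of $S_c$
surrounding $v$ is a sphere in the interior of $d\Delta_3$. If $k=0$, it is a disc whose
boundary lies in the relative interior of $P_0$.

Let $H$ and $L$ be the coordinate plane and line corresponding to $P_0$ and $A_0B_0$. We
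have found $p_g$ spheres disjoint from $H$. We have also found $g$ circles of
$\R X\cap H$ which bound discs and are disjoint from $L$. Each of the $d$ primitive
segments of $A_0B_0$ gives a simple real point of $X\cap L$. By Harnack's inequality
$\R X\cap H$ has at most $g+1$ components, so these $d$ points lie on a single further
circle.
\end{proof}

\begin{example}
One can see directly where the parity condition fails for this triangulation. Let $k$
be even, and suppose that $u=(x,0,k)$ and $u'=(x+1,0,k)$ are interior to the segment
$A_kB_k$. The wall $uu'C_{k+1}$ separates a cone from a join. Its opposite vertices are
$p=(x,1,k)$ and $p'=C_{k+1}+(1,-1,0)$, so its relation is $p+p'=u'+C_{k+1}$. The
coefficient of $C_{k+1}$ is odd, although both edges of the wall at this vertex are
inner.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $X,H,L$ be as in Lemma \ref{lem:surface}. Choose homogeneous coordinates such that
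$H=\{x_3=0\}$ and $L=\{x_2=x_3=0\}$. Put $\ell_0=0$, and for $i=1,2,3$ let $\ell_i$ be a
generic real linear form in $x_0,x_1,x_2$ close to $i\,x_2$. Then $\ell_1,\ell_2,\ell_3$
are linearly independent. The six lines $\{\ell_i=\ell_j\}$ of $H$ are close to $L$. They
meet $X\cap H$ transversally in $6d$ distinct points, all of which are real and lie
on $J$.

For small $\eta>0$, let $H_i=\{x_3=\eta\ell_i\}$ for $0\le i\le3$. These are the
coordinate planes of a new system of real homogeneous coordinates. The surface $X$ is
transverse to the four planes and to their six lines of intersection, and it avoids
their four triple points. Hence
$$V=X\setminus(H_0\cup H_1\cup H_2\cup H_3)$$
is a torically non-degenerate surface in $(\C^*)^3$ with Newton polytope $d\Delta_3$.

Let $K$ be the union of the four curves $\R X\cap H_i$, so that $\R V=\R X\setminus K$.
Each of these curves is a small deformation of $\R X\cap H$. Any two of them meet
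transversally in $d$ points, all close to $J$. So $K$ is the disjoint union of $4g$
circles, which are null-homologous in $\R X$, and a connected $4$-valent graph with $6d$
vertices, which lies in a tubular neighbourhood of $J$. It follows that
$$\chi(K)=-6d,\qquad b_1(K)=4g+6d+1,$$
and that the map $H_1(K)\to H_1(\R X)$ has rank at most one. Consider the exact sequence
$$0\to H_2(\R X)\to H_2(\R X,K)\to H_1(K)\to H_1(\R X).$$
We have $H_2(\R X,K)\cong H^0(\R V)$ by duality, and $\R X$ has at least $p_g+1$
components. Therefore
\begin{equation}\label{eq:lower}
b_0(\R V)\ge p_g+1+4g+6d .
\end{equation}
Moreover $b_2(\R V)\ge p_g$, and $\chi(\R V)=(4d-d^3)/3+6d$. This yields
\begin{align*}
\sum_q b_q(\R V)&=2b_0(\R V)+2b_2(\R V)-\chi(\R V)\\
&\ge4p_g+8g+6d+2+\frac{d^3-4d}{3}=d^3+6 .
\end{align*}

It remains to compute the right-hand side of \eqref{eq:smith}. By the classical Lefschetz
theorem, $\C X$ is simply connected and $H_2(\C X;\Z)\to H_2(\C P^3;\Z)$ is onto. Hence
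$H_1(\C V;\Z)\cong\Z^4/\Z(1,1,1,1)\cong\Z^3$. As $\C V$ is an affine surface, its integral
homology is torsion free and vanishes above degree two. Its Euler characteristic is $d^3$,
so its total Betti number is $d^3+6$.

Thus $V$ is maximal, and \eqref{eq:lower} is an equality. Comparing with
\eqref{eq:betasimplex} gives $b_0(\R V)=\beta(d\Delta_3)$.
\end{proof}

\end{document}
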